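\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt\endtrivlist}

\begin{document}
\title{A Classification of Range Searching Problems with Fixed Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify range searching problems in which the relation between a stored object $p$ and a query $q$ is described by fixed linear inequalities.

First, we assign to every system $Ap\le Bq$ a computable integer $\delta$, its dimension. The reporting problem of the system reduces to $\delta$-dimensional dominance reporting, and it contains $\lfloor\delta/2\rfloor$-dimensional box stabbing. Hence, with $n\log^{O(1)}n$ space, the optimal search time is $\Theta(1)$ if $\delta\le 1$, $\Theta(\log\log n)$ if $\delta$ is $2$ or $3$, $\Theta(\log n/\log\log n)$ if $\delta=4$, and $\Omega(\log n/\log\log n)$ in all other cases. The dimension of the transposed system decides whether a pointer machine can achieve linear space and poly-logarithmic search time.

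Next, we consider counting queries for arbitrary Boolean combinations of fixed linear inequalities. Every such problem is equivalent to dominance counting in some dimension, with constant overhead in both space and query time.

The reporting results are obtained by separating the orders of magnitude of the slacks in the system.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In a range searching problem we keep a multiset $P$ of $n$ objects in a data structure, so that the objects related to a query $q$ can be reported or counted. The best understood case is the orthogonal one. Using $n\log^{O(1)}n$ space, we can report the $k$ points in an axis-parallel box in $O(\log\log n+k)$ time in three dimensions~\cite{Chan13} and in $O(\log n/\log\log n+k)$ time in four dimensions~\cite{Nekrich21}. Both bounds are optimal~\cite{PT06,Patrascu11}.

Many other problems have a similar flavor. The objects or the queries can be boxes, cubes, homothets of a polytope, or polytopes with facet normals from a fixed list, and the relation can be containment or intersection. In all these cases the relation is given by linear inequalities with fixed coefficients in the parameters of $p$ and $q$. In this paper we study all such problems at once. We determine which of them are as easy as three-dimensional orthogonal queries and which are as hard as four-dimensional ones, and we show that nothing lies in between.

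\paragraph{Range Reporting.}
Let $A$ and $B$ be integer matrices with $c$ rows. In the reporting problem of the system $(A,B)$ we store points $p\in\Z^{d_1}$, and a query $q\in\Z^{d_2}$ asks for all $p\in P$ with $Ap\le Bq$. The usual solution spends one coordinate of a dominance query on every inequality; see e.g.~\cite{FAQ}. This can be far from optimal. Better solutions were found for individual problems, such as rectangle intersection~\cite{EO82}, stabbing of polygons with fixed edge directions~\cite{Guting83}, and homothetic range search in the plane~\cite{CE87}. Lower bounds for orthogonal reporting are obtained from box stabbing, where we store boxes and report those that contain a query point~\cite{Patrascu11,AAL12}. Basit et al.~\cite{BCSTT21} studied incidence bounds for the whole class of semilinear relations, again in terms of the number of inequalities. We are not aware of an earlier classification by query time.

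We define an integer $\delta=\delta(A,B)$ that replaces $c$ in the upper bounds and also governs the lower bounds; see Table~\ref{tab:rep}. It never exceeds $\min(d_1,2d_2)$, however large $c$ is. For example, stabbing queries on homothets of any fixed rational three-dimensional polytope take $\Theta(\log n/\log\log n+k)$ time. Stabbing queries on convex polygons with edge normals from a fixed list take $\Theta(\log\log n+k)$ time if no two normals in the list are opposite, and $\Theta(\log n/\log\log n+k)$ time otherwise. Exchanging the roles of $p$ and $q$ gives a second integer $\delta^*$. A pointer machine can answer queries in $O(n)$ space and $\log^{O(1)}n+O(k)$ time if and only if $\delta^*\le 3$.

\begin{table}[tb]
\centering
\begin{tabular}{|l|c|c|}\hline
Dimension & Query time & Cell-probe lower bound\\\hline
$\delta\le 1$ & $O(1+k)$ & $\Omega(1)$\\
$\delta=2,3$ & $O(\log\log n+k)$ & $\Omega(\log\log n)$\\
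$\delta=4$ & $O(\log n/\log\log n+k)$ & $\Omega(\log n/\log\log n)$\\
$\delta\ge 5$ & $O((\log n/\log\log n)^{\delta-3}+k)$ & $\Omega(\log n/\log\log n)$\\\hline
\end{tabular}
\caption{Reporting for an arbitrary system $Ap\le Bq$ in $n\log^{O(1)}n$ space.}
\label{tab:rep}
\end{table}

\paragraph{Range Counting.}
For counting queries we allow any Boolean combination of fixed linear inequalities, and we obtain an exact equivalence. Every problem has a degree $r\le\min(d_1,d_2)$ such that it reduces to $r$-dimensional dominance counting and vice versa. Both reductions lose only constant factors. The problem therefore has the same space-time trade-off as dominance counting, whatever that trade-off turns out to be. Edelsbrunner and Overmars~\cite{EO82} proved equivalences of this kind for problems on rectangles. Our proof uses the degree filtration of Varchenko and Gelfand~\cite{VG87}.

\paragraph{Scope.}
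We do not improve the bounds for dominance queries themselves. For this reason we do not determine the optimal query time when $\delta\ge5$ or $r\ge3$. The reporting results cover conjunctions of inequalities only. One step of the proof uses compactness, so the constants depend on the system in a way that we do not bound.

Throughout the paper $n$ is the number of stored objects and $k$ is the size of the answer. The system of inequalities is fixed. Coordinates are integers of absolute value at most $n^{C}$. Upper bounds hold for every constant $C$, and lower bounds hold when $C$ is a sufficiently large constant. Unless a pointer machine is mentioned, we work in the RAM model with words of $\Theta(\log n)$ bits and measure space in words. A pointer machine may do arithmetic on coordinates. The published results that we use are stated in Section~\ref{sec:known}.

We define the dimension in Section~\ref{sec:dim}. The reduction from box stabbing is given in Section~\ref{sec:embed}. In Section~\ref{sec:cover} we cover the solutions of a system by sets that need only $\delta$ comparisons each. The resulting bounds for reporting are collected in Section~\ref{sec:rep}. Counting queries are treated in Section~\ref{sec:count}, which does not depend on Sections~\ref{sec:embed}--\ref{sec:rep}.

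\section{Dimension of a System}
\label{sec:dim}
Let $[c]=\{1,\ldots,c\}$. The \emph{slack} of a pair $(p,q)$ is $s=Bq-Ap$, and the pair is a \emph{solution} if $s\ge0$. Let $D\subseteq\R^c$ and $V\subseteq\R^c$ be the column spaces of $A$ and $B$, and let $E=D+V$. Thus a change of $p$ moves the slack along $D$, and a change of $q$ moves it along $V$. We write $w|_T$ for the restriction of a vector to the coordinates in $T$, and we use the same notation for subspaces. For a subspace $W$ we let $W^S=\{w\in W: w|_S=0\}$. A vector is \emph{positive} if all its entries are positive. The symbol $\|\cdot\|$ denotes the maximum norm.

A \emph{step} is a pair $(S,T)$ of disjoint subsets of $[c]$, $T\ne\emptyset$, such that $E^S|_T$ contains a positive vector. Its \emph{weight} is
\begin{itemize}
\item $2$, if $D^S|_T$ contains a positive vector and $D^S|_T\cap V^S|_T$ contains a vector with entries of both signs;
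\item $1$, if the first case does not apply and $D^S|_T\cap V^S|_T\neq\{0\}$;
\item $0$, otherwise.
\end{itemize}
A \emph{chain} from $S_0$ to $S_m$ is a sequence of $m\ge0$ steps $(S_{j-1},T_j)$ with $S_j=S_{j-1}\cup T_j$. Its weight is the sum of the weights of its steps. The \emph{dimension} $\delta(A,B)$ is the largest weight of a chain that ends at $[c]$; the chain may start at any set. We can compute $\delta$ by solving finitely many linear programs. We set $\delta^*=\delta(-B,-A)$. This is the dimension of the same relation when $q$ is stored and $p$ is the query.

Informally, the inequalities in $S$ have a much smaller slack than those in $T$. A step of weight $1$ can compare a number of the query with a number of the object. A step of weight $2$ can test whether a number of the query lies in an interval chosen by the object. The following lemma is our source of heavy chains.

\begin{lemma}
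\label{lemma:refine}
Let $(S,T)$ be a step, let $z\in E^S|_T$ be positive, and let $W$ be an $m$-dimensional subspace of $D^S|_T\cap V^S|_T$. There is a chain from $S$ to $S\cup T$ of weight at least $m$. If $z\in D^S|_T$ and the polyhedron $\Pi=(z+W)\cap\R_{\ge0}^T$ has more than one vertex, there is such a chain of weight at least $m+1$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. Otherwise $\Pi$ is an $m$-dimensional polyhedron without lines, so it has an edge. If it has two vertices, then it has a bounded edge. Choose faces $\Pi=\Pi_m\supset\cdots\supset\Pi_1$ with $\dim\Pi_i=i$, where $\Pi_1$ is bounded if possible. Let $R_i$ be the set of coordinates that vanish on $\Pi_i$, and let $R_0=T$. Then $\emptyset=R_m\subsetneq\cdots\subsetneq R_1\subsetneq R_0$. We use the pairs $(S\cup R_i,\,R_{i-1}\setminus R_i)$ for $i=m,\ldots,1$.

A point $z_i$ in the relative interior of $\Pi_i$ belongs to $E^S|_T$. It is zero on $R_i$ and positive elsewhere. Hence every pair is a step. For $i\ge2$ the vector $z_i-z_{i-1}\in W$ is zero on $R_i$ and positive on $R_{i-1}\setminus R_i$. The direction of $\Pi_1$ is a non-zero vector of $W$ that vanishes on $R_1$. Hence every step has weight at least $1$. If $\Pi_1$ is bounded, its direction has entries of both signs. If also $z\in D^S|_T$, then $z_1\in D^S|_T$ and the last step has weight $2$.
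\end{proof}

A step of weight $w\ge1$ decreases $\dim D^S$ by at least $w$ and $\dim V^S$ by at least $1$. Therefore
\begin{equation}
\label{eq:rank}
\delta\le\min(\operatorname{rank}A,\ 2\operatorname{rank}B).
\end{equation}

\paragraph{Examples.}
Some values are listed in Table~\ref{tab:ex}. The upper bounds on $\delta$ and $\delta^*$ follow from~(\ref{eq:rank}). For orthants and boxes they are attained by chains that use one step of positive weight for every axis. Now let $\{x: Mx\le\mathbf 1\}$ be a rational polytope in $\R^d$. A point $q$ lies in its homothet with center $o$ and ratio $t$ if $t\mathbf 1+Mo-Mq\ge0$. We apply Lemma~\ref{lemma:refine} with $S=\emptyset$, $z=\mathbf 1$, and $W$ equal to the column space of $M$. The polyhedron $\Pi$ is a copy of the polytope. We obtain weight $d+1$ when homothets are stored, and weight $d$ when points are stored.

Finally, suppose that we store polygons $\{x\in\R^2: Mx\le p\}$, where the rows of $M$ are non-zero and positively span the plane, and that queries are points. The same argument gives $3\le\delta\le4$. Weight $4$ requires two steps of weight $2$, each of which decreases $\dim V^S$ by exactly one. The first of them must contain two opposite normals. Conversely, two opposite normals followed by all remaining normals form a chain of weight $4$.

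\begin{table}[tb]
\centering
\begin{tabular}{|l|l|c|c|c|}\hline
Objects in $\R^d$ & Queries & $\delta$ & $\delta^*$ & $r$\\\hline
points & orthants & $d$ & $d$ & $d$\\
points & boxes & $d$ & $2d$ & $d$\\
boxes & points & $2d$ & $d$ & $d$\\
points & homothets of a polytope & $d$ & $d+1$ & $d$\\
homothets of a polytope & points & $d+1$ & $d$ & $d$\\\hline
\end{tabular}
\caption{Dimensions and degrees of some problems. The degree $r$ is defined in Section~\ref{sec:count}.}
\label{tab:ex}
\end{table}

\section{Embedding of Box Stabbing}
\label{sec:embed}
We let every step of a chain work at its own order of magnitude, so that different steps do not disturb each other.

\begin{lemma}
\label{lemma:embed}
Let $h=\lfloor\delta/2\rfloor$. For every $N$ we can map boxes with corners in $[N]^h$ to vectors $p\in\Z^{d_1}$, and points of $[N]^h$ to vectors $q\in\Z^{d_2}$, so that a point is in a box if and only if $Ap\le Bq$. Both maps use $O(1)$ arithmetic operations and produce coordinates of size $N^{O(1)}$.
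\end{lemma}
\begin{proof}
Take a chain of weight $\delta$ from $S_0$ to $[c]$. Containment in a box consists of $h$ tests of the form $\alpha\le\beta\le\alpha'$, where $\alpha,\alpha'$ belong to the box and $\beta$ to the point. We give every test to one step of weight $2$, or we split it between two steps of weight $1$. Replacing every number $x$ by $N+1-x$ if necessary, we can assume that a step of weight $1$ receives a test $\alpha\le\beta$. The remaining steps receive a test that always succeeds.

For every step $(S,T)$ we construct a vector $\sigma\in E^S$. It is the sum of a vector of $D$ that depends only on the box and a vector of $V$ that depends only on the point. If the test succeeds, then $\sigma|_T$ is positive; if it fails, then $\sigma|_T$ has a negative entry. Let $z\in E^S$ be positive on $T$. For a step of non-zero weight, let $v\in V^S$ and $v'\in D^S$ be the vectors with $v|_T=v'|_T$ provided by the definition. Since all subspaces are rational, we can choose these vectors to be rational.

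If the test always succeeds, we set $\sigma=z$.

For a test $\alpha\le\beta$ we can assume that $v|_T$ has a positive entry. Let $t>0$ be the largest number with $(z-tv)|_T\ge0$. We set
\[\sigma=N(z-tv)+t\bigl((\beta+\tfrac12)v-\alpha v'\bigr).\]
On $T$ this vector equals $N(z-tv+\tau v)$ with $\tau=t(\beta+\frac12-\alpha)/N$. If $\alpha\le\beta$, then $0<\tau<t$ and the vector is positive. Otherwise $\tau<0$, and the vector is negative at a coordinate where $z-tv$ vanishes.

For a test $\alpha\le\beta\le\alpha'$ we have $z\in D^S$, and $v|_T$ has entries of both signs. Then $(z+tv)|_T$ is positive for $t$ in a bounded open interval, and it has a negative entry for $t$ outside the closure of that interval. After adding a multiple of $v'$ to $z$ and scaling $v$ and $v'$, the interval is $(0,1)$. We set
\[\sigma=(\alpha'-\alpha+1)z+(\beta+\tfrac12)v-\alpha v'.\]
This vector has the required property, because $0<\beta+\frac12-\alpha<\alpha'-\alpha+1$ is equivalent to the test and equality never occurs.

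Let $\sigma_j$ be the vector of the $j$-th step, and let $s=\sum_j(C'N)^j\sigma_j$ for a large integer constant $C'$. The entries of $\sigma_j$ are $O(N)$ and have a constant common denominator. We have $s|_{S_0}=0$. On $T_j$ only $\sigma_1,\ldots,\sigma_j$ contribute, and every non-zero entry of $\sigma_j$ determines the sign of $s$. Hence $s\ge0$ if and only if all tests succeed. After multiplication by a constant, the two parts of $s$ can be written as $-Ap$ and $Bq$ with integer vectors $p$ and $q$.
\end{proof}

\section{Covering of the Solution Set}
\label{sec:cover}
Some information about the slack depends only on the query. For instance, the two slacks of a point in a query interval add up to the length of the interval. For $I\subseteq[c]$ let $\pi_I$ be the orthogonal projection of $\R^I$ onto the orthogonal complement of $D|_I$. The vector $\pi_I(s|_I)=\pi_I((Bq)|_I)$ does not depend on $p$. Let $\theta_I$ be its norm rounded up to a power of two, or zero if the vector is zero. We call $\theta=\theta(q)=(\theta_I)_{I\subseteq[c]}$ the \emph{scale} of $q$. Observe that
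\begin{equation}
\label{eq:theta}
\theta_I=O(\|s|_I\|).
\end{equation}

A \emph{simple function} is a fixed expression built from its arguments and rational constants with the four arithmetic operations, floor, and sign; we let $x/0=0$. An \emph{equation} is a condition $f(p,\theta)=g(q,\theta)$ and a \emph{comparison} is a condition $f(p,\theta)\le g(q,\theta)$, where $f$ and $g$ are simple and $\theta=\theta(q)$. An inequality that involves only $p$ and $\theta$ can be written as an equation, by setting its truth value equal to $1$. A \emph{piece} is the set of integer pairs $(p,q)$ that satisfy a finite list of equations and comparisons. Equations will be handled by hashing, so only comparisons have a cost.

\begin{theorem}
\label{theor:cover}
The set of integer solutions of $Ap\le Bq$ is a union of finitely many pieces, each of which has at most $\delta$ comparisons.
\end{theorem}
\begin{proof}
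Call a piece \emph{good} if it has at most $\delta$ comparisons and contains only solutions. We will show that every infinite sequence of integer solutions has infinitely many terms in one good piece. This is sufficient. Indeed, there are countably many good pieces. If no finite set of them covers all solutions, we can choose the $\nu$-th term of a sequence outside of the first $\nu$ good pieces, and then every good piece contains only finitely many terms.

\paragraph{Orders of Magnitude.}
Fix a sequence of solutions. All limits and asymptotic statements below refer to this sequence. We pass to an infinite subsequence whenever it is convenient; this happens a finite number of times. We can assume that each of the quantities $s_i$ and $\theta_I$ is always zero or always positive, and that the ratio of any two positive ones has a limit in $[0,\infty]$. We write $f\ll g$ if $f/g\to0$, and $f\asymp g$ if $f/g$ has a finite positive limit. Let $S_0=\{i: s_i=0\}$. The relation $s_i\asymp s_j$ divides the other indices into \emph{blocks}, which we order by increasing slack.

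We process the blocks in this order. We maintain a set $S\supseteq S_0$, a list of conditions that hold along the sequence, and a non-negative simple function $\gamma(p,\theta)$ with the following properties.
\begin{description}
\item[(a)] Every pair that satisfies the conditions has $0\le s_i\le\gamma$ for all $i\in S$.
\item[(b)] $\gamma\ll s_i$ for all $i\notin S$.
\item[(c)] The number of comparisons is at most the weight of some chain from $S_0$ to $S$.
\end{description}
When $S=[c]$ we do not need the upper bound in (a), and the conditions define a good piece. We start with $S=S_0$, $\gamma=0$, and the equations $s_i=0$ for $i\in S_0$. It remains to show how a set $S\ne[c]$ can be enlarged.

Let $\mu=\min_{i\notin S}s_i$. Among the $\theta_I$ that do not satisfy $\theta_I\ll\mu$, let $\theta^*$ be one of the smallest order. If there is none, let $\theta^*=\infty$. Define
\[T=\{i\notin S: s_i\ll\theta^*\},\qquad T'=\{i\notin S: s_i\asymp\theta^*\}.\]
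At least one of these sets is not empty. If $T=\emptyset$, we go directly to Case 1 below. Otherwise~(\ref{eq:theta}) gives $\theta_{S\cup T}\ll\theta^*$, and so $\theta_{S\cup T}\ll\mu$ by the choice of $\theta^*$.

\paragraph{Approximating the Slack.}
Let $D'=D^S|_T$ and $W=D'\cap V^S|_T$. We show that, up to a small error, the query can move $s|_T$ only along $W$. Let $Z$ be the space of real pairs $(p,q)$ with $s|_S=0$ and $\pi_{S\cup T}(s|_{S\cup T})=0$. On $Z$ we have $s|_T\in D'$. If in addition $p=0$, then $s\in V^S$ and so $s|_T\in W$. Hence there is a rational linear map $a_0$ with values in $D'$ such that $s|_T-a_0(p)\in W$ on $Z$. Let $w=w(p,q)$ be the orthogonal projection of $s|_T-a_0(p)$ onto $W$. The linear map $s|_T-a_0-w$ vanishes on $Z$. Therefore there is an integer $C_0$ such that, for all pairs,
\[\|s|_T-a_0-w\|\le C_0\,(\|s|_S\|+\theta_{S\cup T}).\]
Let $\eta=C_0(\gamma+\theta_{S\cup T})$. Since $\eta\ll\mu$, the vector $a_0+w\in D'$ is eventually positive. So $D'$ contains a rational vector $e\ge\mathbf 1$. We set
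\[a=a_0-\eta e,\qquad z=a+w\in D'.\]
The vector $a$ is a simple function of $(p,\theta)$. By (a), the current conditions imply
\begin{equation}
\label{eq:z}
z_i\le s_i\le z_i+(1+\|e\|)\eta\qquad\text{for all } i\in T.
\end{equation}
In particular $z_i/s_i\to1$, and we can assume that $z$ is positive along the sequence. Since $w$ is linear in $(p,q)$, an inequality between a rational linear form of $z$ and a simple function of $(p,\theta)$ is one comparison. The corresponding equality is one equation.

\paragraph{Apexes.}
Let $J_j$ be the union of the first $j$ blocks of $T$, so that $\emptyset=J_0\subset\cdots\subset J_t=T$. Let $W_j=W|_{J_j}$. An \emph{apex for $j$} is a vector $v(p,\theta)\in\R^{J_j}$ of simple functions such that, along some subsequence,
\[0\le v\le z|_{J_j}\quad\text{and}\quad z|_{J_j}-v\in W_j.\]
The empty vector is an apex for $0$. We consider $j=1,2,\ldots$ and pass to the corresponding subsequence as long as an apex exists.

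Suppose that $v$ is an apex for $j$. Then $z|_{J_j}-v$ is in the rational polyhedral cone $W_j\cap\R_{\ge0}^{J_j}$. By Carath\'eodory's theorem there are linearly independent non-negative rational vectors $e_1,\ldots,e_l\in W_j$ such that, along a subsequence,
\begin{equation}
\label{eq:cone}
v\ge0\quad\text{and}\quad z|_{J_j}-v\in\operatorname{cone}(e_1,\ldots,e_l).
\end{equation}
Condition~(\ref{eq:cone}) consists of equations and $l\le\dim W_j$ comparisons. It implies $z|_{J_j}\ge0$.

\paragraph{Case 1: $T$ is empty or there is an apex for $t$.}
If $T\neq\emptyset$, we add~(\ref{eq:cone}) for $j=t$ to the list. By~(\ref{eq:z}) the conditions now imply $s|_T\ge0$. Lemma~\ref{lemma:refine} extends the chain to $S\cup T$ and increases its weight by at least $\dim W$. If $\theta^*=\infty$, then $S\cup T=[c]$ and we are done.

Otherwise we use a grid whose size is chosen by the query. Fix a rational $\kappa>0$ such that eventually $s_i\ge2\kappa\theta^*$ for all $i\in T'$. For $i\in S\cup T\cup T'$ the integers
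\[\Bigl\lfloor\frac{(Bq)_i}{\kappa\theta^*}\Bigr\rfloor-\Bigl\lfloor\frac{(Ap)_i}{\kappa\theta^*}\Bigr\rfloor\]
are bounded, and they are at least $1$ for $i\in T'$. Along a subsequence they are constant. We add equations that prescribe these constants, and the condition $\theta^*\ne0$. They imply $s_i>0$ for $i\in T'$ and $s_i=O(\theta^*)$ for $i\in S\cup T\cup T'$. If $T'\ne\emptyset$, then $(S\cup T,T')$ is a step: the limit of $s|_{S\cup T\cup T'}/\theta^*$ lies in $E|_{S\cup T\cup T'}$, vanishes on $S\cup T$, and is positive on $T'$. We replace $S$ by $S\cup T\cup T'$ and $\gamma$ by a constant multiple of $\theta^*$. Properties (a)--(c) are preserved.

\paragraph{Case 2: there is an apex $v$ for $j-1$, but there is no apex for $j$.}
Let $J=J_j$ and $J'=J_{j-1}$. We will enclose $z|_J$ in a simplex. This can cost $\dim W_j+1$ comparisons, so we first find a chain that pays for them.

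Suppose that the polyhedron $(z|_J+W_j)\cap\R_{\ge0}^J$ has only one vertex $v^*$ for infinitely many terms. Then it is the sum of $v^*$ and a cone of non-negative vectors, so $0\le v^*\le z|_J$. A vertex is the unique point of $z|_J+W_j=a|_J+W_j$ that vanishes on a certain set of $\dim W_j$ coordinates. Along a subsequence this set is fixed, and $v^*$ is a rational linear function of $a$. Thus $v^*$ is an apex for $j$, a contradiction. Hence the polyhedron has two vertices for some term. By Lemma~\ref{lemma:refine} there is a chain from $S$ to $S\cup J$ of weight at least $\dim W_j+1$.

Next we show that the size of $z|_J$ can be estimated from $(p,\theta)$. The vector $z|_J/\|z|_J\|$ tends to a limit $u$ that is zero on $J'$ and positive on $J\setminus J'$. Let $\widehat W$ be the space of vectors in $W_j$ that vanish on $J'$. Let $\bar a$ be the projection of $a|_J$ onto the orthogonal complement of $W_j$; it is also the projection of $z|_J$. Let $v'$ be the vector of least Euclidean length that has projection $\bar a$ and satisfies $v'|_{J'}=v$. Such a vector exists along the sequence because $W_j|_{J'}=W_{j-1}$. It is given by a rational linear function of $(\bar a,v)$. We have $z|_J-v'\in W_j$, $\|v'\|=O(\|\bar a\|+\|v\|)$, and $\|v\|\ll\|z|_J\|$.

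Suppose that $u\in W_j$. Then $\|\bar a\|\ll\|z|_J\|$, and so $\|v'\|\ll\|z|_J\|$. Since $u\in\widehat W$, the space $\widehat W$ contains a rational vector $u'$ with entries at least $1$ on $J\setminus J'$. Then $v'+\|v'\|u'$ is an apex for $j$, a contradiction. Hence $u\notin W_j$, and the simple function $\rho=\|\bar a\|$ satisfies $\rho\asymp\|z|_J\|$.

Now we construct the simplex. Along a subsequence $(z|_J-v')/\rho$ tends to a vector $\omega\in\widehat W$. Take the vectors $e_1,\ldots,e_l$ from~(\ref{eq:cone}) for the apex $v$ and extend them to rational vectors of $W_j$. Let $e_{l+1},\ldots,e_m$ be a rational basis of $\widehat W$. These $m\le\dim W_j$ vectors are independent. Let $C_1$ be an integer upper bound on their norms. Choose a rational $\eps>0$ such that $\lim z_i/\rho>2C_1\eps$ for all $i\in J\setminus J'$. Choose a rational $\omega'\in\widehat W$ such that the coordinates of $\omega-\omega'$ in the basis of $\widehat W$ are positive and their sum is less than $\eps$. Let $v''=v'+\rho\omega'$. We add the conditions
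\begin{equation}
\label{eq:simplex}
v''|_{J'}\ge0,\qquad v''|_{J\setminus J'}\ge C_1\eps\rho\mathbf 1,\qquad
z|_J-v''\in\Bigl\{\sum_{i=1}^m\tau_ie_i:\ \tau_i\ge0,\ \sum_{i=1}^m\tau_i\le\eps\rho\Bigr\}.
\end{equation}
They consist of equations and at most $m+1$ comparisons.

These conditions eventually hold along the sequence. Indeed, $v''|_{J'}=v\ge0$, and by~(\ref{eq:cone}) we can write $z|_J-v''=\sum\tau_ie_i$ with $0\le\tau_i\ll\rho$ for $i\le l$. For $i>l$ the ratios $\tau_i/\rho$ tend to the coordinates of $\omega-\omega'$. This gives the third condition. The second one follows from the third and the choice of $\eps$.

Conversely, (\ref{eq:simplex}) implies $0\le z_i\le\|v''\|+C_1\eps\rho$ for all $i\in J$; on $J'$ we use the fact that all vectors $e_1,\ldots,e_m$ are non-negative there. We replace $S$ by $S\cup J$ and $\gamma$ by $\gamma+\|v''\|+C_1\eps\rho+(1+\|e\|)\eta$. Property (a) follows from~(\ref{eq:z}). The new $\gamma$ is $O(\|z|_J\|)$, which gives (b). The chain found above gives (c).
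\end{proof}

\section{Range Reporting}
\label{sec:rep}
We keep a separate data structure for every piece of Theorem~\ref{theor:cover}. Each $\theta_I$ is zero or a power of two between a positive constant and $n^{O(1)}$, so there are $\log^{O(1)}n$ possible scales. For every scale $\theta$ we divide $P$ into \emph{groups} according to the left-hand sides $f(p,\theta)$ of the equations. Groups are kept in a static dictionary. In every group we represent a point by the left-hand sides of the comparisons, and we construct a dominance reporting data structure in at most $\delta$ dimensions. All values of simple functions are fractions with $O(\log n)$ bits. Multiplying them by $n^{O(1)}$ and rounding down, we obtain integers with the same order and the same equalities.

A query is answered as follows. We compute $\theta(q)$ in $O(1)$ time with a look-up table. For every piece we evaluate the right-hand sides of the equations, find the corresponding group, and ask one dominance query. A point is found at most once for every piece, and we report it only for the first piece that contains $(p,q)$. Thus every point is stored $\log^{O(1)}n$ times, and a query is reduced to $O(1)$ dominance queries. If $\delta\le1$, a dominance query is a scan of a sorted list. For larger $\delta$ we use (K1) from Section~\ref{sec:known}.

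For the lower bounds we apply Lemma~\ref{lemma:embed}. If $\delta\ge2$, we can decide whether a point of $[n^2]$ lies in one of $n$ intervals. This solves the colored predecessor problem. If $\delta\ge4$, we can decide whether a point lies in one of $n$ rectangles. The bounds (K4) and (K5) complete the proof of the following theorem.

\begin{theorem}
\label{theor:rep}
Every reporting query for a system of dimension $\delta$ can be answered with $O(1)$ $\delta$-dimensional dominance queries on sets of total size $n\log^{O(1)}n$. Conversely, $\lfloor\delta/2\rfloor$-dimensional box stabbing is a special case of the reporting problem. For data structures that use $n\log^{O(1)}n$ space, all bounds in Table~\ref{tab:rep} hold, and the lower bounds hold for emptiness queries. If $\delta\ge4$, a pointer machine with this space needs search time $\Omega((\log n/\log\log n)^{\lfloor\delta/2\rfloor-1})$ for reporting queries.
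\end{theorem}

\paragraph{Linear Space.}
We can also apply Theorem~\ref{theor:cover} with the roles of $p$ and $q$ exchanged. Now the scale is a function of the stored point. Hence, for every piece, a point belongs to only one group, and the groups have total size $O(n)$. A query tries all $\log^{O(1)}n$ scales and finds one group for each of them in a balanced search tree. If $\delta^*\le3$, we keep the data structure (K2) for every group. On the other hand, Lemma~\ref{lemma:embed} now maps boxes to queries. So the problem contains $\lfloor\delta^*/2\rfloor$-dimensional orthogonal range reporting, and (K6) applies.

\begin{theorem}
\label{theor:space}
If $\delta^*\le3$, there is a pointer machine data structure that uses $O(n)$ space and answers reporting queries in $\log^{O(1)}n+O(k)$ time. If $\delta^*\ge4$, every pointer machine data structure with such a query time uses $\Omega(n(\log n/\log\log n)^{\lfloor\delta^*/2\rfloor-1})$ space.
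\end{theorem}

\section{Range Counting}
\label{sec:count}
Let $X=\R^{d_1}$ and $Y=\R^{d_2}$; we regard both as subspaces of $X\oplus Y$. In this section all subspaces, linear forms and bases are rational. A function with rational values is \emph{semilinear} if it is determined by the signs of finitely many linear forms. For a semilinear function $F$ on $X\oplus Y$, a counting query $q$ asks for $\sum_{p\in P}F(p,q)$. We say that a problem \emph{reduces} to another one if an instance with $n$ points can be replaced by instances of the second problem with $O(n)$ points in total and $O(n)$ additional words, so that a query is answered with $O(1)$ queries and $O(1)$ additional time.

A \emph{term of degree $j$} is a function
\[1_L(p,q)\,f(p)\,g(q)\prod_{i=1}^{j}\sgn s_i(p,q),\]
where $L$ is a subspace, $f$ and $g$ are semilinear, and $s_1,\ldots,s_j$ are linear forms. The identity
\begin{equation}
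\label{eq:sgn}
[t>0]=\tfrac12\,(1-[t=0]+\sgn t)
\end{equation}
shows that $F$ is a finite sum of terms. The \emph{degree} $r$ of $F$ is the smallest number such that terms of degree at most $r$ suffice.

It is easy to reduce the counting problem to $r$-dimensional dominance counting. We treat every term separately. The condition $(p,q)\in L$ is an equality between a linear function of $p$ and a linear function of $q$. We divide $P$ into groups according to the former and to the value $f(p)$, and we keep the groups in a dictionary. A query needs $O(1)$ groups. In every group the sum of the products of signs is a signed sum of $2^j$ dominance counts. The rest of this section describes the converse reduction for $r\ge1$.

\paragraph{Flag Sums.}
Let $G$ be a function on the chambers of an arrangement of hyperplanes through the origin of $\R^r$. For a basis $e_1,\ldots,e_r$ and $\sigma\in\{-1,1\}^r$, let $G[\sigma]$ be the value of $G$ at $\sum_j\eps^j\sigma_je_j$ for all small $\eps>0$. The \emph{flag sum} of $G$ for this basis is $\sum_\sigma\sigma_1\cdots\sigma_r\,G[\sigma]$. The next lemma is a part of the theory of Varchenko and Gelfand~\cite{VG87}; a short proof is included in Section~\ref{sec:flag}.

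\begin{lemma}
\label{lemma:flag}
All flag sums of $G$ vanish if and only if $G$ is a polynomial of degree less than $r$ in the signs of the forms that define the arrangement.
\end{lemma}

\paragraph{Finding an Essential Term.}
Choose a representation of $F$ by terms of degree at most $r$ that minimizes the largest dimension $\ell$ of a subspace $L$ in a term of degree $r$. Call a function \emph{negligible} if it is a sum of terms of degree less than $r$ and terms of degree $r$ with $\dim L<\ell$. Then $F$ is not negligible.

A linear form is \emph{pure} if it depends only on $p$ or only on $q$. We collect the pure forms that define the factors $f$ and $g$. We also inspect every term of degree $r$. If its forms $s_i$ are linearly dependent on $X\cap L$ or on $Y\cap L$, then a non-trivial combination $\sum\lambda_is_i$ agrees on $L$ with a pure form, and we add that form to the collection. The signs of the collected forms divide $X\oplus Y$ into convex \emph{cells}; every cell is the product of a semilinear subset of $X$ and a semilinear subset of $Y$. Thus, up to a negligible function, $F$ is a linear combination of terms
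\[1_{\Gamma\cap L}\prod_{i=1}^r\sgn s_i,\]
where $\Gamma$ is a cell and $\dim L=\ell$. Let $K$ be the subspace of $L$ on which $s_1,\ldots,s_r$ vanish.

If $\Gamma\cap L$ is not open in $L$, it is contained in a proper subspace of $L$, and the term is negligible. The term is also negligible if $\sum\lambda_is_i\ge0$ on $\Gamma\cap L$ for some real vector $\lambda\ne0$. To see this, choose $\sigma_i\in\{-1,1\}$ with $\sigma_i\lambda_i\le0$. Then $\prod_i[\sigma_is_i>0]$ vanishes on $\Gamma\cap L$. Expanding this product by~(\ref{eq:sgn}), we express our term through terms of smaller degree.

Such a vector $\lambda$ exists if the forms $s_i$ are dependent on $X\cap L$ or $Y\cap L$, by the definition of cells. It also exists if $\Gamma\cap K=\emptyset$, because then the image of $\Gamma\cap L$ under $(s_1,\ldots,s_r)$ is a convex set that avoids the origin. Hence in every remaining term $\Gamma\cap L$ is open in $L$, $\Gamma$ meets $K$, $K$ has codimension $r$ in $L$, and
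\begin{equation}
\label{eq:trans}
L=K+(X\cap L)=K+(Y\cap L).
\end{equation}

We add up the remaining terms that have the same triple $(L,K,\Gamma)$. Their sum is $1_{\Gamma\cap L}\,G$, where $G$ is a function on $L/K\cong\R^r$. Since $F$ is not negligible, we can fix a triple whose sum is not negligible. Then $G$ has a non-zero flag sum. Otherwise, by Lemma~\ref{lemma:flag}, $G$ would agree with a polynomial $Q$ of degree less than $r$ outside of finitely many hyperplanes $t=0$ of $L/K$. We would have $G=Q+(G-Q)\bigl(1-\prod_t(1-[t=0])\bigr)$, and expanding the product would show that $1_{\Gamma\cap L}\,G$ is negligible.

\paragraph{Isolating the Term.}
We have written $F$ as the sum of the remaining terms and of negligible terms. Choose a rational point $z_0\in\Gamma\cap K$ such that every form used in this representation, including the forms that define subspaces, either vanishes on $K$ or is non-zero at $z_0$. Consider $z_0+\zeta$, where $\zeta\in L$ is small and avoids finitely many hyperplanes of $L$ that contain $K$. We claim that
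\begin{equation}
\label{eq:local}
F(z_0+\zeta)=G(\zeta)+Q(\zeta),
\end{equation}
where $Q$ is a polynomial of degree less than $r$ in the signs of forms on $L/K$.

By~(\ref{eq:trans}), a pure form that vanishes on $K$ vanishes on all of $L$. Hence all factors $f$ and $g$ are constant near $z_0$ in $L$. Every factor $\sgn s_i$ is either constant there or is the sign of a form on $L/K$. A term whose subspace does not contain $L$ vanishes at $z_0+\zeta$. This removes all terms of degree $r$ with a subspace other than $L$. A term of degree $r$ with the same $L$ and a different $K$ has a constant sign factor. A term with the same $L$ and $K$ and a different cell vanishes near $z_0$. This proves~(\ref{eq:local}). By Lemma~\ref{lemma:flag}, the function $H=G+Q$ has a flag sum $\varphi\ne0$ for some basis $e_1,\ldots,e_r$ of $L/K$.

\paragraph{The Reduction.}
By~(\ref{eq:trans}) every $e_j$ has representatives $x_j\in X\cap L$ and $y_j\in Y\cap L$. Let $\alpha\in[N]^r$ be a point and let $\beta\in[N]^r$ be a dominance query. For $\tau\in\{-1,1\}^r$ and $\eps=1/(C'N)$, where $C'$ is a large integer constant, we set
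\[(p,q)=z_0+\sum_{j=1}^r\eps^j\tau_j\bigl((\beta_j+\tfrac12)y_j-\alpha_jx_j\bigr).\]
The vector $p$ does not depend on $\beta$, and $q$ does not depend on $\alpha$. Since $F$ is invariant under positive scaling, we can make all coordinates integers of size $N^{O(1)}$.

Let $\sigma_j=\sgn(\beta_j+\frac12-\alpha_j)$. The absolute value of $\beta_j+\frac12-\alpha_j$ is between $\frac12$ and $N$. Hence the sign of every relevant form on $L/K$ is determined by the first $e_j$ on which it does not vanish, and $F(p,q)=H[\tau_1\sigma_1,\ldots,\tau_r\sigma_r]$. Multiplying by $\tau_1\cdots\tau_r$ and summing over $\tau$, we obtain $\varphi\,\sigma_1\cdots\sigma_r$. Thus $2^r$ counting queries, to one data structure for each $\tau$, give the sum of $\sigma_1\cdots\sigma_r$ over all points. Setting $\alpha_j=\beta_j=1$ for $j\notin J$, we obtain the sum of $\prod_{j\in J}\sigma_j$ for any $J\subseteq[r]$ in the same way. Finally $[\alpha\le\beta]=2^{-r}\sum_J\prod_{j\in J}\sigma_j$, so $4^r$ counting queries answer the dominance query.

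Equation~(\ref{eq:trans}) also shows that $r\le\min(d_1,d_2)$. Using (K3) and (K4), we arrive at the following result.

\begin{theorem}
\label{theor:count}
Every semilinear function has a degree $r\le\min(d_1,d_2)$. Its counting problem reduces to $r$-dimensional dominance counting, and $r$-dimensional dominance counting reduces to it. In particular, for $r=0$, $1$, and $2$ the optimal query time with $n\log^{O(1)}n$ space is $\Theta(1)$, $\Theta(\log\log n)$, and $\Theta(\log n/\log\log n)$ respectively, and it is achieved in $O(n)$ space.
\end{theorem}

The argument that proves~(\ref{eq:local}) also gives lower bounds on the degree. Suppose that $K$ has codimension $j$ in $L$, that~(\ref{eq:trans}) holds, and that $F$ has a non-zero flag sum near all points of a non-empty open subset of $K$. Then $r\ge j$, because terms of smaller degree contribute nothing to this sum at a generic point. For the problems in Table~\ref{tab:ex} we take $L=X\oplus Y$ and let $K$ express that the point coincides with a fixed vertex of the polyhedron. In a basis that follows a flag of faces at this vertex, exactly one sign vector leads into the polyhedron. Hence $r=d$.

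\appendix
\section{Results on Orthogonal Queries}
\label{sec:known}
We use the following published results; $d$ is a constant.
\begin{description}
\item[(K1)] Dominance reporting queries can be answered in $O(\log\log n+k)$ time and $O(n)$ space for $d\le3$~\cite{Chan13}, and in $O((\log n/\log\log n)^{d-3}+k)$ time and $n\log^{O(1)}n$ space for $d\ge4$~\cite{Nekrich21}.
\item[(K2)] A pointer machine can answer three-dimensional dominance reporting queries in $O(\log n+k)$ time and $O(n)$ space~\cite{Afshani08}.
\item[(K3)] Two-dimensional dominance counting queries can be answered in $O(\log n/\log\log n)$ time and $O(n)$ space~\cite{JMS04}. The rank of a number in a set of integers of size $n^{O(1)}$ can be found in $O(\log\log n)$ time and linear space~\cite{Willard83}; this also reduces every group to rank space. A static dictionary needs linear space and $O(1)$ query time~\cite{FKS84}.
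\item[(K4)] Consider cell-probe data structures with $n\log^{O(1)}n$ cells of $O(\log n)$ bits. Finding the color of the predecessor among $n$ two-colored keys from $[n^2]$ takes $\Omega(\log\log n)$ probes~\cite{PT06}. Deciding whether a point lies in one of $n$ axis-parallel rectangles takes $\Omega(\log n/\log\log n)$ probes, and so does two-dimensional dominance counting~\cite{Patrascu11}.
\item[(K5)] A pointer machine that answers $d$-dimensional box stabbing queries, $d\ge2$, in $n\log^{O(1)}n$ space and $Q(n)+O(k)$ time has $Q(n)=\Omega((\log n/\log\log n)^{d-1})$~\cite{AAL12}.
\item[(K6)] A pointer machine that answers $d$-dimensional orthogonal range reporting queries in $\log^{O(1)}n+O(k)$ time uses $\Omega(n(\log n/\log\log n)^{d-1})$ space~\cite{Chazelle90}.
\end{description}

\section{Proof of Lemma~\ref{lemma:flag}}
\label{sec:flag}
\begin{proof}
At the point $\sum_j\eps^j\sigma_je_j$ the sign of a non-zero form is $\pm\sigma_j$, where $e_j$ is the first basis vector on which the form does not vanish. A product of fewer than $r$ signs is therefore independent of some $\sigma_j$, and its flag sum is zero.

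We prove the converse by induction on $r$ and, for fixed $r$, on the number of hyperplanes. If $r=0$, the only flag sum is the value of $G$, so $G=0$. If $r\ge1$ and there are no hyperplanes, then $G$ is constant. Otherwise choose a hyperplane $t=0$ and a vector $e$ with $t(e)>0$. The jump $G(x+\eps e)-G(x-\eps e)$ is a function on the chambers of the arrangement induced on this hyperplane. Its flag sums are the flag sums of $G$ for bases that end with $e$, so they vanish. By induction the jump is a polynomial $Q$ of degree less than $r-1$ in the signs of the other forms. The function $G-\frac12Q\sgn t$ has no jump across $t=0$. Hence it is a function on the chambers of the arrangement without this hyperplane. Its flag sums vanish by the first part of the proof, and the induction hypothesis applies.
\end{proof}

\end{document}
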